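# On a short proof of the trade-off between integrated bias and integrated variance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derumigny and Schmidt-Hieber showed that no estimator in the Gaussian white noise model can have both small integrated bias and small integrated variance over a Sobolev ball. Their proof passes to a sequence model, symmetrizes the estimator over the orthogonal group and then bounds a $\chi^2$-divergence matrix. We replace these steps by one application of the divergence theorem to the likelihood. This gives the theorem with the same constant and for a larger class of estimators. The underlying inequality is exact on Euclidean balls. Together with an averaged two-point bound, it also gives a short proof of their theorem on the estimation of sparse vectors and extends its range from $s\ll\sqrt n$ to $s\ll n$.

## 1. Introduction

Why must a function estimator with small bias have a large variance? For a projection estimator the reason is clear. To reach bias $B$ on a class of smoothness $\beta$, it needs about $B^{-1/\beta}$ coefficients, and each contributes $1/n$ to the variance. Derumigny and Schmidt-Hieber [4, Theorem 5.1] proved that no other estimator can do better by more than a constant factor. Among the lower bounds in [4], this is the one for which the reduction technique of that article was developed. It is the theorem that we reprove here.

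For a single linear functional, the trade-off was determined by Low [7], who reduced the problem to a bounded normal mean and used the Cramér-Rao inequality. The integrated problem involves many directions at once. As explained in [4], the obstacle is superefficiency: a shifted James-Stein estimator has small bias and small variance at any parameter chosen in advance. The proof in [4] therefore makes the estimator spherically symmetric, after which a parameter with large variance can be written down.

We do not try to locate such a parameter. The divergence theorem equates an average over a sphere with an average over the enclosed ball. The bias bounds the first from below, the variance bounds the second from above, and the theorem follows by choosing the ball.

The tools are not new. Integration by parts in the parameter underlies the van Trees inequality, see Gill and Levit [6]. Ben-Haim and Eldar [2] average the biased Cramér-Rao inequality over a prior, including priors on balls. Both works bound the mean squared error rather than its two parts. Closest to our argument is the work of Lyu and Talwar [8, Section 2] on differential privacy, which builds on Portella and Harvey [9]. They use the divergence theorem to turn accuracy on the boundary of a parameter set into correlation with the score, and identity (2) below is a Gaussian version of theirs. The bump functions and the choice of dimension are taken from [4]. Our contribution is the observation that this identity separates bias from variance without loss, which makes the reductions unnecessary.

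Section 2 states the general inequality and Section 3 applies it to the white noise model. Section 4, which is not needed for the main theorem, treats sparse vectors. Section 5 compares the proof with the original one. The proofs are collected in the Supplement and use no result from [4].

*Notation:* We write $E_f$ and $\operatorname{Var}_f$ for expectation and variance under $P_f$, and $x_+=\max(x,0)$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to the Hilbert space at hand. Estimators are assumed to have finite expectations, and function-valued estimators are jointly measurable in the data and the argument.

## 2. A general lower bound on the variance

Let $H$ be a subspace of finite dimension $m\ge1$ of a real separable Hilbert space $\mathbb H$. We call $(P_f)_{f\in H}$ a *Gaussian shift with noise level $\sigma>0$* if there is an $H$-valued statistic $X$ such that, for all $f\in H$,

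$$
L_f:=\frac{dP_f}{dP_0}=\exp\Big(\frac{\langle f,X\rangle}{\sigma^2}-\frac{\|f\|^2}{2\sigma^2}\Big)
\quad\text{and}\quad
X\sim\mathcal N(f,\sigma^2I_H)\ \text{ under }P_f. \tag{1}
$$

An estimator may use all the data, not only $X$, and may take any value in $\mathbb H$.

**Lemma 2.1.** *Assume (1). Let $r>0$ and $B,V<\infty$, and suppose that the estimator $\widehat f$ satisfies*

$$
\big\|E_f[\widehat f]-f\big\|\le B
\quad\text{and}\quad
E_f\big\|\widehat f-E_f[\widehat f]\big\|^2\le V
$$

*for all $f\in H$ with $\|f\|\le r$. Then*

$$
V\ge m\sigma^2\Big(1-\frac Br\Big)_+^2 .
$$

The bound is exact. The estimator $(1-B/r)_+X$ has bias at most $B$ on the ball, and its variance equals the right-hand side. For $m=1$ this is the trade-off for a bounded normal mean used in [7].

The lemma comes from the identity

$$
\frac{m}{r^2}\int\big\langle E_f[\widehat f],f\big\rangle\,d\nu(f)
=\frac1{\sigma^2}\int E_f\big\langle\widehat f,X-f\big\rangle\,d\mu(f), \tag{2}
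$$

where $\mu$ and $\nu$ are the uniform probability measures on the ball $\{f\in H:\|f\|\le r\}$ and on its boundary sphere.

## 3. The integrated bias-variance trade-off in the Gaussian white noise model

We observe $(Y_x)_{x\in[0,1]}$ with

$$
dY_x=f(x)\,dx+n^{-1/2}\,dW_x,
$$

where $W$ is a standard Brownian motion. For a positive integer $\beta$, put $\|f\|_{S^\beta(D)}^2=\|f\|_{L^2(D)}^2+\|f^{(\beta)}\|_{L^2(D)}^2$. The parameter space is the Sobolev ball $S^\beta(R)=\{f:\|f\|_{S^\beta([0,1])}\le R\}$. Following [4], let

$$
\Gamma_\beta=\inf\big\{\|K\|_{S^\beta(\mathbb R)}:\ \|K\|_{L^2(\mathbb R)}=1,\ \operatorname{supp}K\subset[-\tfrac12,\tfrac12]\big\}
$$

and

$$
\operatorname{IBias}_f(\widehat f)=\Big(\int_0^1\big(E_f[\widehat f(x)]-f(x)\big)^2dx\Big)^{1/2},
\qquad
\operatorname{IVar}_f(\widehat f)=\int_0^1\operatorname{Var}_f\big(\widehat f(x)\big)\,dx .
$$

**Theorem 3.1.** *Let $\beta$ be a positive integer and $R>2\Gamma_\beta$. With the convention $0\cdot(+\infty)=+\infty$, every estimator with $\sup_{f\in S^\beta(R)}\operatorname{IBias}_f(\widehat f)\le1$ satisfies*

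$$
\sup_{f\in S^\beta(R)}\operatorname{IBias}_f(\widehat f)^{1/\beta}\ \sup_{f\in S^\beta(R)}\operatorname{IVar}_f(\widehat f)\ \ge\ \frac1{8n}.
$$

Theorem 5.1 of [4] is the same inequality for the smaller class of estimators with $\sup_f\operatorname{IBias}_f(\widehat f)^2<2^{-\beta}$.

The proof mirrors the count for projection estimators. For every $m$, the Sobolev ball contains an $m$-dimensional $L^2$-ball of radius $2m^{-\beta}$. If the worst-case bias is at most half this radius, Lemma 2.1 forces a variance of at least $m/(4n)$. We take the largest such $m$.

## 4. The bias-variance trade-off in the sparse sequence model

Now let $X\sim\mathcal N(\theta,I_n)$, where $\theta$ belongs to the set $\Theta(s)$ of vectors with at most $s$ non-zero entries and $1\le s\le n$. For an estimator $\widehat\theta$, define the worst-case bias, variance and risk by

$$
B=\sup_{\theta\in\Theta(s)}\big\|E_\theta[\widehat\theta]-\theta\big\|,\qquad
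V=\sup_{\theta\in\Theta(s)}\sum_{i=1}^n\operatorname{Var}_\theta(\widehat\theta_i),\qquad
M=\sup_{\theta\in\Theta(s)}E_\theta\big\|\widehat\theta-\theta\big\|^2 .
$$

**Theorem 4.1.** *For any estimator $\widehat\theta$, the following hold.*

*(i) If $B<\infty$, then $V\ge s$.*

*(ii) If $M\le n-s+1$, then*

$$
B\ge\sqrt s\,\bigg(\sqrt{\log\frac{n-s+1}{M}}-1\bigg).
$$

Part (i) is Lemma 2.1 with $r\to\infty$. It raises the threshold $s/2$ in [4, Theorem 6.5] to $s$, which is optimal by (4) below. Part (ii) takes a two-point bound in the spirit of the constrained risk inequality of Brown and Low [3] and averages it over neighbouring parameters, as in Assouad's lemma [1].

**Corollary 4.2.** *Let $s/n\to0$. Every sequence of estimators with $M=O(s\log(n/s))$ satisfies, for all large $n$,*

$$
(1-o(1))\,s\log(n/s)\le B^2\le M
\quad\text{and}\quad V\ge s .
$$

*Soft thresholding at level $\sqrt{2\log(n/s)}$ has $M\le(2+o(1))\,s\log(n/s)$ and $V\le(1+o(1))\,s$.*

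Since $\log(n/s)\asymp\log n$ for $s\le\sqrt n$, this contains all assertions of [4, Theorem 6.1]. It also covers the regime $\sqrt n\lesssim s\ll n$, which is left open there.

## 5. Discussion

### 5.1. Comparison of the proof techniques

The table lists the steps in the original proof of Theorem 3.1 and what takes their place.

| Step in [4] | Present proof |
|---|---|
| Subspace spanned by $m$ bumps | Kept |
| Transfer to a sequence model by projection and Rao-Blackwellization (Proposition 5.3) | Cauchy-Schwarz inequality in $L^2$ |
| Averaging over Haar measure (Proposition 5.4) | Not needed |
| Structure of spherically symmetric maps (Lemma D.1) | Not needed |
| $\chi^2$-divergence matrix inequality (Theorem 2.2(i)) and its row-sum version | Identity (2) |
| Expansion of the matrix at $m+1$ points on a sphere, and the limit as they merge | Not needed |

Superefficiency causes no difficulty because the variance enters (2) only through an average over the ball. The regularity conditions of the Cramér-Rao inequality do not arise either, since we differentiate only the explicit likelihood (1), and never an expectation.

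### 5.2. Scope

Lemma 2.1 does not bound the variance at a prescribed parameter, and it requires a smooth likelihood. It therefore does not replace the results of [4] on the variance at a given parameter or on support boundary recovery, for which the change of expectation inequalities of that article remain the natural tool. We also do not revisit its results on the quadratic functional.

## References

[1] Assouad, P. Deux remarques sur l'estimation. *C. R. Acad. Sci. Paris Sér. I Math.* 296 (1983), 1021–1024.

[2] Ben-Haim, Z., and Eldar, Y. C. A lower bound on the Bayesian MSE based on the optimal bias function. *IEEE Trans. Inform. Theory* 55 (2009). arXiv:0804.4391.

[3] Brown, L. D., and Low, M. G. A constrained risk inequality with applications to nonparametric functional estimation. *Ann. Statist.* 24 (1996), 2524–2535.

[4] Derumigny, A., and Schmidt-Hieber, J. On lower bounds for the bias-variance trade-off. *Ann. Statist.* 51 (2023). arXiv:2006.00278.

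[5] Donoho, D. L., Johnstone, I. M., Hoch, J. C., and Stern, A. S. Maximum entropy and the nearly black object. *J. Roy. Statist. Soc. Ser. B* 54 (1992), 41–81.

[6] Gill, R. D., and Levit, B. Y. Applications of the van Trees inequality: a Bayesian Cramér-Rao bound. *Bernoulli* 1 (1995), 59–79.

[7] Low, M. G. Bias-variance tradeoffs in functional estimation problems. *Ann. Statist.* 23 (1995), 824–835.

[8] Lyu, X., and Talwar, K. Fingerprinting codes meet geometry: improved lower bounds for private query release and adaptive data analysis. arXiv:2412.14396 (2024).

[9] Portella, V. S., and Harvey, N. Lower bounds for private estimation of Gaussian covariance matrices under all reasonable parameter regimes. arXiv:2404.17714 (2024).

# Supplement

## A. Proofs for Section 2

*Proof of Lemma 2.1.* The ball of radius $r$ in $H$ has outer unit normal $f/r$, and the ratio of its surface area to its volume is $m/r$. For a smooth vector field $F:H\to H$, the divergence theorem therefore reads

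$$
\frac m{r^2}\int\langle F(f),f\rangle\,d\nu(f)=\int\operatorname{div}F(f)\,d\mu(f).
$$

For $m=1$ this is the fundamental theorem of calculus.

Fix the data and take $F(f)=L_f\,\Pi\widehat f$, where $\Pi$ is the orthogonal projection onto $H$. By (1), $\nabla_fL_f=\sigma^{-2}(X-f)L_f$. Since $f$ and $X-f$ lie in $H$, the projection drops out of the inner products, and

$$
\frac m{r^2}\int\langle\widehat f,f\rangle L_f\,d\nu(f)
=\frac1{\sigma^2}\int\langle\widehat f,X-f\rangle L_f\,d\mu(f).
$$

Taking expectations under $P_0$ gives (2). Fubini's theorem applies by the Cauchy-Schwarz inequality, because $E_f\|\widehat f\|^2\le V+(r+B)^2$ and $E_f\|X-f\|^2=m\sigma^2$ on the closed ball.

On the sphere, the bias bound gives

$$
\big\langle E_f[\widehat f],f\big\rangle=r^2+\big\langle E_f[\widehat f]-f,f\big\rangle\ge r^2-Br .
$$

On the ball, $E_f[X-f]=0$ and the variance bound give

$$
E_f\big\langle\widehat f,X-f\big\rangle=E_f\big\langle\widehat f-E_f[\widehat f],X-f\big\rangle\le\sigma\sqrt{mV}.
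$$

Inserting both into (2) yields $m(1-B/r)\le\sqrt{mV}/\sigma$, which is the claim. ∎

## B. Proofs for Section 3

*Proof of Theorem 3.1.* Let $B\le1$ and $V$ be the suprema of $\operatorname{IBias}_f(\widehat f)$ and $\operatorname{IVar}_f(\widehat f)$ over $S^\beta(R)$. We may assume $V<\infty$. By Fubini's theorem, for each $f\in S^\beta(R)$ the estimator is then a square-integrable random element of $\mathbb H=L^2([0,1])$, with $\|E_f[\widehat f]-f\|\le B$ and $E_f\|\widehat f-E_f[\widehat f]\|^2\le V$.

Since $R>2\Gamma_\beta$, there is a function $K$ supported in $[-\frac12,\frac12]$ with $\|K\|_{L^2(\mathbb R)}=1$ and $\|K\|_{S^\beta(\mathbb R)}\le R/2$. For an integer $m\ge1$, let $H$ be the span of

$$
\phi_i(x)=\sqrt m\,K\big(mx-i+\tfrac12\big),\qquad i=1,\dots,m .
$$

The function $\phi_i$ is supported in $[(i-1)/m,i/m]$. Hence the $\phi_i$ are orthonormal, and every $f\in H$ satisfies

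$$
\|f\|_{S^\beta([0,1])}^2=\big(1+m^{2\beta}\|K^{(\beta)}\|_{L^2(\mathbb R)}^2\big)\|f\|^2\le m^{2\beta}\,\frac{R^2}4\,\|f\|^2 .
$$

So $S^\beta(R)$ contains the ball of radius $r=2m^{-\beta}$ in $H$.

The likelihood ratio in the white noise model is $dP_f/dP_0=\exp(n\int f\,dY-\frac n2\|f\|^2)$, by the Cameron-Martin formula. Thus (1) holds with $X=\sum_{i=1}^m(\int\phi_i\,dY)\,\phi_i$ and $\sigma^2=1/n$. Lemma 2.1 gives

$$
V\ge\frac mn\Big(1-\frac{Bm^\beta}2\Big)_+^2\qquad\text{for every } m\ge1. \tag{3}
$$

As $V$ is finite, (3) rules out $B=0$. Let $m$ be the integer part of $B^{-1/\beta}\ge1$. Then $Bm^\beta\le1$ and $m\ge B^{-1/\beta}/2$, so

$$
V\ge\frac m{4n}\ge\frac{B^{-1/\beta}}{8n}. \qquad ∎
$$

## C. Proofs for Section 4

*Proof of Theorem 4.1.* *(i):* We may assume $V<\infty$. Let $H\subset\Theta(s)$ be the span of the first $s$ coordinate vectors of $\mathbb H=\mathbb R^n$. Condition (1) holds with $\sigma=1$ and the projection of the data onto $H$. Lemma 2.1 gives $V\ge s(1-B/r)_+^2$ for every $r>0$. Let $r\to\infty$.

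*(ii):* Put $N=n-s+1$. Since $B^2\le M<\infty$, part (i) gives $M\ge V\ge s>0$. Hence $a=\sqrt{\log(N/M)}$ is well defined.

For a set $S\subset\{1,\dots,n\}$ of size $s$ and $i\in S$, let $\theta=a\mathbf 1_S$ and $\theta'=a\mathbf 1_{S\setminus\{i\}}$. Both lie in $\Theta(s)$. The likelihood ratio $dP_\theta/dP_{\theta'}=e^{aX_i-a^2/2}$ has second moment $e^{a^2}$ under $P_{\theta'}$. The Cauchy-Schwarz inequality gives $E_\theta[\widehat\theta_i]\le e^{a^2/2}(E_{\theta'}[\widehat\theta_i^2])^{1/2}$. Since $\theta_i=a$ and $\theta_i'=0$, it follows that

$$
a\le\big|E_\theta[\widehat\theta_i]-\theta_i\big|+e^{a^2/2}\Big(E_{\theta'}\big[(\widehat\theta_i-\theta_i')^2\big]\Big)^{1/2}.
$$

Average this inequality uniformly over all pairs $(S,i)$. Given $S$, the vector $\theta$ is fixed and $i$ is uniform on $s$ indices. By Jensen's inequality, the first term has mean at most $B/\sqrt s$. Given $S\setminus\{i\}$, the vector $\theta'$ is fixed and $i$ is uniform on $N$ indices. In the same way, the second term has mean at most $e^{a^2/2}\sqrt{M/N}=1$. Thus $a\le B/\sqrt s+1$. ∎

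*Proof of Corollary 4.2.* If $s/n\to0$ and $M=O(s\log(n/s))$, then $M\le n-s+1$ for all large $n$, and

$$
\log\frac{n-s+1}M\ge\log\frac ns-\log\log\frac ns-O(1).
$$

The lower bounds now follow from Theorem 4.1, and $B^2\le M$ always holds.

The upper bounds are the usual computation for soft thresholding, compare [5] and [4, Lemma 6.6]. For $\lambda>0$, let $\eta(x)=\operatorname{sign}(x)(|x|-\lambda)_+$ and $\widehat\theta_i=\eta(X_i)$. Since $|\eta(x)-x|\le\lambda$, each coordinate has absolute bias at most $\lambda$. Since $\eta$ is $1$-Lipschitz,

$$
\operatorname{Var}_\theta(\widehat\theta_i)=\tfrac12E_\theta\big[(\eta(X_i)-\eta(X_i'))^2\big]\le1,
$$

where $X_i'$ is an independent copy of $X_i$. If $\theta_i=0$, the bias vanishes by symmetry, and with $\varphi$ the standard normal density,

$$
\operatorname{Var}_\theta(\widehat\theta_i)=2\int_0^\infty u^2\varphi(u+\lambda)\,du\le2\varphi(\lambda)\int_0^\infty u^2e^{-\lambda u}\,du=\frac{4\varphi(\lambda)}{\lambda^3}.
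$$

Summing over the coordinates gives

$$
B^2\le s\lambda^2
\quad\text{and}\quad
V\le s+\frac{4n\varphi(\lambda)}{\lambda^3}. \tag{4}
$$

For $\lambda=\sqrt{2\log(n/s)}$ we have $n\varphi(\lambda)\le s$ and $\lambda\to\infty$. Together with $M\le B^2+V$, this proves the corollary. Letting $\lambda\to\infty$ in (4) for fixed $n$ and $s$ also shows that the threshold $s$ in Theorem 4.1(i) cannot be increased. ∎
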